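\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcounter{citedtheorems}
\renewcommand{\thecitedtheorems}{\Alph{citedtheorems}}
\numberwithin{equation}{section}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem*{thm-m}{Main Theorem}
\newtheorem*{thm-f}{Theorem \ref{t:fields}}
\newtheorem{thm-lit}[citedtheorems]{Theorem}
\newtheorem{fact}[defn]{Fact}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{conv}[defn]{Convention}
\newtheorem{claim}[defn]{Claim}
\newtheorem{obs}[defn]{Observation}
\newtheorem{qst}[defn]{Question}

\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\newcommand{\de}{\mathcal{D}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\gee}{\mathcal{G}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\ba}{\mathfrak{B}}
\newcommand{\fa}{\mathfrak{A}}
\newcommand{\fc}{\mathfrak{C}}
\newcommand{\F}{\mathbb{F}}
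\newcommand{\V}{\mathbb{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\tlf}{\trianglelefteq}
\newcommand{\trg}{T_{\mathbf{rg}}}
\newcommand{\lao}{[\lambda]^{<\aleph_0}}
\newcommand{\bv}[1]{[\![\,#1\,]\!]}
\newcommand{\st}{{}^{*}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nm}{\operatorname{Nm}}

\title[Saturating bilinear forms and pseudofinite fields]{Saturating bilinear forms and pseudofinite fields with an independent family of small range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malliaris and Shelah proved that a regular excellent filter, maximal for a large independent family of functions of small range, extends to an ultrafilter saturating the random graph. They asked whether this property characterizes the minimum unstable class of Keisler's order. Under the same hypotheses we show, in ZFC, that for any set $\Pi$ of primes some extension saturates the random graph, and saturates the symplectic space over $\F_p$ exactly when $p \in \Pi$. So the answer is negative: continuum many Keisler classes have the property. We also locate all pseudofinite fields and all completions of ACFA in Keisler's order. In characteristic $0$ they are equivalent to the random graph. In characteristic $p>0$ they are equivalent to the symplectic space over $\F_p$, hence strictly above the random graph, and different primes give incomparable classes.
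\end{abstract}

\maketitle

\section{Introduction}

Keisler's order \cite{keisler} compares theories by asking which regular ultrafilters saturate them. This paper is about the bottom of its unstable part. In \S\ref{i:order} we recall the order, the theorem to be improved, and later work. In \S\ref{i:main} we state the results. In \S\ref{i:method} we describe the method and its sources.

\subsection{Keisler's order near the random graph} \label{i:order}
Theories are complete and countable, and $|I|=\lambda\geq\aleph_0$. A regular ultrafilter $\uu$ on $I$ \emph{saturates} $T$ if $M^I/\uu$ is $\lambda^+$-saturated for some, equivalently every, $M\models T$. We write $T\tlf T'$ if, for all $\lambda$, each regular ultrafilter which saturates $T'$ also saturates $T$. The theory $\trg$ of the random graph is $\tlf$-minimum among unstable theories \cite[5.3]{mm}. Our starting point is the following result. The terms are reviewed in \S\ref{s:prelim}.

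\begin{thm-lit} \label{t:old} \emph{(Malliaris and Shelah \cite{MS-rg})}
Let $\aleph_0\leq\mu\leq\lambda$, and let $\gee$ be a family of $2^\lambda$ functions from $I$ onto $\mu$. Let $\de$ be a regular excellent filter on $I$, maximal among the filters modulo which $\gee$ is independent. Then some ultrafilter extending $\de$ saturates $\trg$.
\end{thm-lit}

\begin{qst} \label{q:ms} \emph{(\cite[\S 1.2]{MS-rg})}
Among unstable theories, does the conclusion of Theorem \ref{t:old}, for $\mu=\aleph_0$ and all $\lambda$, characterize the Keisler class of $\trg$?
\end{qst}

\subsubsection{What has been learned since?}
Malliaris and Shelah found, among the simple theories, an infinite descending chain \cite{MS-inf}, incomparable classes \cite{MS-new,MS-ba}, and continuum many classes \cite{MS-cont}. Ulrich \cite{U-am} built ultrafilters which saturate all low theories with enough higher amalgamation, while failing to saturate certain clique-free hypergraphs. These separations rest on chain conditions and similar properties of a quotient algebra $\mcp(I)/\de$. They do not answer Question \ref{q:ms}. To our knowledge it has also remained open whether bilinear forms over finite fields, pseudofinite fields, or algebraically closed fields with a generic automorphism (ACFA) lie in the class of the random graph.

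\subsection{The main theorem} \label{i:main}
For $p$ prime, let $T_p$ be the theory of an infinite vector space over $\F_p$ with a nondegenerate alternating bilinear form. It is $\aleph_0$-categorical, simple and unstable, and it eliminates quantifiers. Put $T_0=\trg$.

\begin{thm-m}
Assume the hypotheses of Theorem \ref{t:old}, with $\lambda>\aleph_0$, and let $\Pi$ be any set of primes. Then there is an ultrafilter $\uu\supseteq\de$ with the following property. Let $p$ be $0$ or a prime, and let $T$ be one of:
\begin{enumerate}
\item the theory $T_p$;
\item the theory of a pseudofinite field of characteristic $p$;
\item a completion of ACFA of characteristic $p$.
\end{enumerate}
Then $\uu$ saturates $T$ if and only if $p\in\Pi\cup\{0\}$.
\end{thm-m}

The restriction on $\lambda$ is necessary, since a regular ultrafilter on a countable set saturates every theory. Case (1) is Theorem \ref{t:main}. The other cases then follow from:

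\begin{thm-f}
Let $p$ be $0$ or a prime. The theory of any pseudofinite field of characteristic $p$, and any completion of ACFA of characteristic $p$, is Keisler-equivalent to $T_p$.
\end{thm-f}

Let $T_\Pi$ be the disjoint union of the theories $T_p$ for $p\in\Pi\cup\{0\}$, each written in its own relational language on its own unary predicate.

\begin{cor} \label{c:order} \
\begin{enumerate}
\item The theories $T_p$, for $p$ prime, are pairwise $\tlf$-incomparable and strictly above $\trg$.
\item A pseudofinite field, or a model of ACFA, has its theory in the minimum unstable class if and only if it has characteristic $0$.
\item $T_\Pi\tlf T_{\Pi'}$ if and only if $\Pi\subseteq\Pi'$. Each $T_\Pi$ can replace $\trg$ in Theorem \ref{t:old}. In particular, Question \ref{q:ms} has a negative answer.
\end{enumerate}
\end{cor}

\begin{proof}
Filters as in Theorem \ref{t:old} exist for all $\aleph_0\leq\mu\leq\lambda$ by \cite{MS-div}; see \cite[\S 2]{MS-rg}. A regular ultrapower of a disjoint union of models of the $T_p$ is the disjoint union of their ultrapowers, together with a pure set of size $>\lambda$ when there are infinitely many summands. So a regular ultrafilter saturates $T_\Pi$ just when it saturates each summand. Now apply the two theorems.
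\end{proof}

\subsubsection{What remains open?}
We refute the proposed characterization of the minimum unstable class, but we do not supply another. Nor do we determine all theories which can replace $\trg$ in Theorem \ref{t:old}. In particular, we do not know whether they all lie below $T_\Pi$ when $\Pi$ is the set of all primes.

\subsection{Ultrafilters, group actions and Galois groups} \label{i:method}
The ultrafilters of the Main Theorem all come from the same algebra $\mcp(I)/\de$, so no property of this algebra can be what makes saturation fail. We use symmetry instead. We embed $\mcp(I)/\de$ in a larger algebra, acted on by a direct sum of automorphism groups of ordered $\F_q$-vector spaces for $q\notin\Pi$, and we build an invariant ultrafilter there. Invariance rules out a certain $\F_q$-linear functional. A computation in cross characteristic, Claim \ref{c:cross}, shows that invariance costs nothing for $\F_p$-linear functionals with $p\in\Pi$, or for the random graph.

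Several ideas are borrowed. Working on $\mcp(I)/\de$ is the separation of variables of \cite{MS-div}; for the Boolean-valued viewpoint see \cite{U-bv}. Realizing a type with $\lambda$ fresh functions of small range is the idea of \cite{MS-rg}. Ramsey classes were used to realize some types while omitting others in \cite{MS-int}, for generalized Ehrenfeucht--Mostowski models and the interpretability order. Our fixed points come from the Graham--Leeb--Rothschild theorem \cite{GLR}, in the form given by Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT}.

For fields, we reduce saturation to extending automorphisms of a small algebraic closure to internal automorphisms. This can be done one Sylow subgroup at a time. At primes other than the characteristic, Kummer theory turns it into a problem about the random graph.

\section{Preliminaries} \label{s:prelim}

Here we review filters and Boolean algebras, and restate saturation of $T_p$ as an extension property.

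A filter $\de$ on $I$ is \emph{regular} if it contains $\lambda$ sets such that each $t\in I$ is in only finitely many of them. It is \emph{good} if for each sequence $\langle A_u:u\in\lao\rangle$ in $\de$ there are $A'_u\in\de$ with $A'_u\subseteq A_u$ and $A'_u\cap A'_v=A'_{u\cup v}$. Excellent filters are good, by \cite[Fact 2.2]{MS-rg}, and we use nothing else about them.

Let $\gee$ be a family of functions from $I$ onto $\mu$. For a finite partial function $h$ from $\gee$ to $\mu$, let $A_h=\{t: z(t)=h(z)\text{ for all }z\in\operatorname{dom}h\}$. The family is \emph{independent modulo $\de$} if no $A_h$ is empty modulo $\de$.

\begin{defn}
Call $(I,\de,\gee)$ a \emph{$(\lambda,\mu)$-triple} if $\aleph_0\leq\mu\leq\lambda$, $\gee$ consists of $2^\lambda$ functions from $I$ onto $\mu$, and $\de$ is a regular good filter, maximal among the filters modulo which $\gee$ is independent.
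\end{defn}

For a set $X$, let $\fc(X)$ be the Boolean completion of the poset of finite partial functions from $X$ to $\mu$. We call these functions \emph{conditions}. We use forcing notation, with $\dot z_x$ naming the generic value at $x$ and $\bv{\cdot}$ denoting Boolean values. If $X'\subseteq X$ then $\fc(X')$ is a complete subalgebra of $\fc(X)$. The algebra $\fc(X)$ has the $\mu^+$-c.c., so each of its elements lies in some $\fc(X')$ with $|X'|\leq\mu$.

\begin{claim} \label{c:lift}
Let $(I,\de,\gee)$ be a $(\lambda,\mu)$-triple.
\begin{enumerate}
\item Suppose $\mathbf b_\alpha\in\mcp(I)/\de$ for $\alpha<\lambda$, and $\bigwedge_{\alpha\in u}\mathbf b_\alpha\leq A_u/\de$ for all $u\in\lao$. Then the $\mathbf b_\alpha$ have representatives $B_\alpha$ with $\bigcap_{\alpha\in u}B_\alpha\subseteq A_u$ for all nonempty $u$.
\item The map $h\mapsto A_h/\de$ extends to an isomorphism $\fc(\gee)\cong\mcp(I)/\de$.
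\end{enumerate}
\end{claim}

\begin{proof}
(1) Take any representatives $B^0_\alpha$. The sets $A_u\cup(I\setminus\bigcap_{\alpha\in u}B^0_\alpha)$ are in $\de$. Let $\langle A'_u\rangle$ refine them as in the definition of goodness, and put $B_\alpha=B^0_\alpha\cap A'_{\{\alpha\}}$.

(2) If $A\neq\emptyset$ modulo $\de$, then adding $I\setminus A$ to $\de$ destroys independence, so $A$ contains some $A_h$ modulo $\de$. Thus $\mcp(I)/\de$ is a dense subalgebra of $\fc(\gee)$. Any element of $\fc(\gee)$ is the join of part of a maximal antichain of conditions. This antichain has size $\leq\lambda$, so by (1) it has pairwise disjoint representatives. The union of the appropriate ones represents the join.
\end{proof}

For the rest of this section $\uu$ is a regular ultrafilter on $I$. We write $\st M$ for $M^I/\uu$, and $(a_t)_{t\in I}$ for a representative of an element $a$ of an ultraproduct. A set or function is \emph{internal} if it is an ultraproduct of sets or functions. Since $\uu$ is countably incomplete, any decreasing $\omega$-sequence of nonempty internal sets has nonempty intersection.

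\begin{obs} \label{o:reg} \
\begin{enumerate}
\item If $W\subseteq\prod V_t/\uu$ and $|W|\leq\lambda$, then $W\subseteq\prod F_t/\uu$ for some finite $F_t\subseteq V_t$.
\item Let $M\preceq M_t$ for all $t$. A type over at most $\lambda$ elements of $\st M$ which is realized in $\prod M_t/\uu$ is realized in $\st M$.
\end{enumerate}
\end{obs}

\begin{proof}
Use regularity to assign finitely many elements, or formulas, to each $t$, so that each one is assigned to almost all $t$. This gives (1). For (2), let $b$ be a realization. At $t$, choose an element of $M$ satisfying those assigned formulas which $b_t$ satisfies in $M_t$.
\end{proof}

\begin{conv}
For $p$ prime, a \emph{$p$-space} is an $\F_p$-vector space, and a \emph{morphism} is a linear map. A \emph{$0$-space} is a set, its subspaces are its subsets, all maps are morphisms, and $\F_0=\{0,1\}$.
\end{conv}

In both cases finitely generated spaces are finite, and a morphism from a subspace to $\F_p$ extends to the whole space.

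\begin{defn}
$\uu$ has $\EP_p$ if, whenever $V$ is a $\uu$-ultraproduct of $p$-spaces and $W\subseteq V$ is a subspace of size $\leq\lambda$, every morphism $W\to\F_p$ extends to an internal morphism $V\to\F_p$.
\end{defn}

Note that $\EP_0$ gives the same conclusion for maps into any finite set.

\begin{claim} \label{c:ep} \
\begin{enumerate}
\item Let $p$ be prime, and suppose $M$ defines, with parameters, an infinite $\F_p$-vector space with a nondegenerate bilinear form. If $\st M$ is $\lambda^+$-saturated, then $\uu$ has $\EP_p$.
\item For $p$ zero or prime, $\uu$ saturates $T_p$ if and only if it has $\EP_p$.
\item $\EP_p$ implies $\EP_0$.
\item Under $\EP_0$, any set of at most $\lambda$ nonstandard elements of $\st\N$ has a nonstandard lower bound.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Let $\eta:W\to\F_p$ be given. Choose finite subspaces $F_t\subseteq V_t$ with $W\subseteq\prod F_t/\uu$, and embed each $F_t$ linearly in the space defined in $M$. By nondegeneracy, $\{\langle x,w\rangle=\eta(w):w\in W\}$ is consistent. If $b$ realizes it, extend each $\langle b_t,\cdot\rangle$ from $F_t$ to $V_t$.

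(2) The forward direction is (1) for $p$ prime. For $p=0$ argue in the same way with the edge relation. Conversely, a nonalgebraic $1$-type over a subspace $W$ of $\st M$ says that $x\notin W$, and that $x$ induces a given morphism $\eta:W\to\F_p$ through the form or the edge relation. Let $f$ be an internal extension of $\eta$, and take $F_t$ as above. Choose $b_t\in M\setminus F_t$ inducing $f_t$ on $F_t$. Then $b$ realizes the type.

(3) Apply $\EP_p$ to the vector spaces with bases $V_t$.

(4) Some internal set contains the given elements and is disjoint from $\N$. Take its least element.
\end{proof}

Finally, let $q$ be prime, and order $\F_q$ by $0<1<\dots<q-1$. An ordered basis $e_1,\dots,e_n$ of a vector space over $\F_q$ induces a \emph{natural order}: $x<y$ if $x_i<y_i$ at the last coordinate $i$ where they differ.

\begin{thm-lit} \label{t:kpt} \emph{(Thomas \cite{thomas}; Kechris, Pestov and Todor\v{c}evi\'c \cite[\S 6]{KPT})}
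The naturally ordered finite $\F_q$-vector spaces form a Fra\"iss\'e class. Let $\V_q$ be its limit, and give $G_q=\Aut(\V_q,+,<)$ the topology of pointwise convergence. Then $G_q$ is extremely amenable: each of its continuous actions on a nonempty compact Hausdorff space has a fixed point.
\end{thm-lit}

\section{Main Theorem} \label{s:main}

By Claim \ref{c:ep}(2), case (1) of the Main Theorem follows from:

\begin{theorem} \label{t:main}
Let $(I,\de,\gee)$ be a $(\lambda,\mu)$-triple with $\lambda>\aleph_0$, and let $\Pi$ be a set of primes. Then there is an ultrafilter $\uu\supseteq\de$ which has $\EP_p$ exactly for $p\in\Pi\cup\{0\}$.
\end{theorem}

Fix these data for the section. We assume $\mu<\lambda$; the Appendix reduces the case $\mu=\lambda$ to this one. Steps 1--3 concern group actions, Steps 4--6 set up the induction, and Steps 7--8 supply the verifications.

\step{1. Orbits of pairs.}
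Fix a prime $q$. Let $S_q$ be the set of nonzero $x\in\V_q$ which are least among their nonzero multiples. Any two distinct elements of $S_q$ are linearly independent, and $G_q$ acts transitively on $S_q$. Fix $s_q\in S_q$, and let $H_q$ be its stabilizer.

Take coordinates on a finite subspace of $\V_q$, using a basis which induces its order. Let $\ld(x)$ be the position of the last nonzero coordinate of $x$. Then $x\in S_q$ just when $x_{\ld(x)}=1$. For distinct $y,x\in S_q$, the $G_q$-orbit of $(y,x)$ is determined by which of the following cases holds, together with the datum listed:
\begin{enumerate}
\item[(i)] $\ld(y)<\ld(x)$, with datum $x_{\ld(y)}$;
\item[(ii)] $\ld(y)=\ld(x)$, with datum $(y_i,x_i)$, where $i$ is the last position at which $y,x$ differ;
\item[(iii)] $\ld(y)>\ld(x)$, with datum $y_{\ld(x)}$.
\end{enumerate}
Indeed, in case (i) the order on the span of $y,x$ is induced by the basis $y,\ x-x_{\ld(y)}y$, and case (iii) is symmetric. In case (ii) it is induced by $b_1=(x-y)/(x_i-y_i)$ and $b_2=y-y_ib_1$, and we have $y=y_ib_1+b_2$ and $x=x_ib_1+b_2$. So the data determine the isomorphism type of the pair, and hence its orbit.

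\step{2. Invariant functionals in cross characteristic.}
Call an action of $G_q$ \emph{smooth} if all stabilizers are open.

\begin{claim} \label{c:cross}
Let $p\neq q$ be primes, let $N$ be a smooth $\F_p[G_q]$-module, and let $m\in N$ be nonzero and fixed by $H_q$. Then some $G_q$-invariant linear functional $f$ on $N$ has $f(m)=1$.
\end{claim}

\begin{proof}
Write $S=S_q$. For $s=gs_q$ put $m_s=gm$; this is well defined and nonzero. The dual of $N$ is compact under pointwise convergence, and $G_q$ acts on it continuously. Let $R\subseteq\F_p^S$ consist of the functions $s\mapsto f(m_s)$ for $f$ in the dual. It is a closed invariant subspace. It suffices to show that $R$ contains the constant function $1$. For then the $f$ with $f(m_s)=1$ for all $s$ form a nonempty compact invariant set, and Theorem \ref{t:kpt} applies.

Consider the functions $\kappa:S\times S\to\F_p$ such that $\kappa(y,\cdot)\in R$ and $\kappa(y,y)=1$ for all $y$. They too form a nonempty compact invariant set, so we may fix an invariant such $\kappa$. Let $\alpha(a)$ be its value on pairs of type (i) with datum $a$. Let $\beta(a,b)$, for $a\neq b$, be its value on pairs of type (ii) with datum $(a,b)$.

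Fix a finite subspace $A\subseteq\V_q$ of dimension $n\geq2$, with a basis $e_1,\dots,e_n$ inducing its order. Let $R_A$ be the space of restrictions to $S\cap A$ of members of $R$. As $R$ is closed, it is enough to prove $1\in R_A$. For any linear form $l:A\to\F_q$, the map $x\mapsto(l(x),x_1,\dots,x_n)$ is an order-preserving embedding of $A$ in $\F_q^{n+1}$. By the extension property of Fra\"iss\'e limits, we may regard this copy of $\F_q^{n+1}$ as an ordered subspace $A_l$ of $\V_q$ containing $A$.

\emph{Case 1: some $\beta(a,b)\neq1$.} Given $s\in S\cap A$, choose $l$ with $l(s)=b$, and let $y=(a,s_1,\dots,s_n)\in A_l$. For $x\in S\cap A$ other than $s$, the pairs $(y,x)$ and $(s,x)$ have the same type and datum. So on $S\cap A$ the function $\kappa(s,\cdot)-\kappa(y,\cdot)$ is $1-\beta(a,b)$ times the indicator of $\{s\}$. Hence $R_A$ contains every function.

\emph{Case 2: some $\alpha(a)\neq0$.} Taking $y=(1,0,\dots,0)\in A_l$ shows that $\alpha\circ l\in R_A$ for every $l$. Let $c=\sum_{b\in\F_q}\alpha(b)$. If $c\neq0$, then $\sum_l\alpha\circ l$ is the nonzero constant $q^{n-1}c$ on $S\cap A$. Suppose $c=0$. For $s,x\in S\cap A$,
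\[ \sum_{l\,:\,l(s)=a}\alpha(l(x))=\begin{cases} q^{n-1}\alpha(a)\neq0 & \text{if } x=s,\\ q^{n-2}c=0 & \text{if } x\neq s.\end{cases} \]
So again $R_A$ contains every function.

\emph{Case 3: $\alpha$ is constantly $0$ and $\beta$ is constantly $1$.} For $x\in S\cap A$, the value $\kappa(e_i,x)$ is $0$ if $\ld(x)>i$, and is $1$ if $\ld(x)=i$. If $\ld(x)<i$, the pair has type (iii) and datum $0$, so the value is a constant. By triangularity, the functions $\kappa(e_i,\cdot)$ span all functions of $\ld(x)$. These include $1$.
\end{proof}

\step{3. The group.}
Let $J=\{(q,\xi):q\text{ prime},\ q\notin\Pi,\ \xi<\mu^+\}$. For $j=(q,\xi)$, call $q$ \emph{the prime of $j$}, and let $G_j,H_j,S_j,s_j$ be copies of $G_q,H_q,S_q,s_q$. Let $G=\bigoplus_jG_j$ and $H=\bigoplus_jH_j$ be the finitely supported products. An action of $G$ is \emph{smooth} if its restriction to each $G_j$ is smooth. We write $N^H$ for the set of $H$-fixed points of $N$.

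\begin{claim} \label{c:group} \
\begin{enumerate}
\item If $G$ acts smoothly on a Boolean algebra, then every invariant subset with the finite intersection property extends to an invariant ultrafilter.
\item If $p\in\Pi\cup\{0\}$ and $G$ acts smoothly on a $p$-space $N$, then every morphism from a subspace of $N^H$ to $\F_p$ extends to a $G$-invariant morphism $N\to\F_p$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) The ultrafilters containing the subset form a nonempty compact space on which each $G_j$ acts continuously. The fixed points of $G_j$ form a closed set which is invariant under the other factors. By Theorem \ref{t:kpt} and induction, any finitely many factors have a common fixed point. By compactness, so do all of them.

(2) First let $p$ be any prime and $N$ a smooth $\F_p[G]$-module. For $J_0\subseteq J$, let $N_{J_0}$ be the quotient of $N$ by the span of all $gn-n$ with $n\in N$ and $g\in\bigoplus_{j\in J_0}G_j$. We claim:
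\begin{equation} \label{e:inj}
\text{if $p$ is not the prime of any $j\in J_0$, then $N^H\to N_{J_0}$ is injective.}
\end{equation}
It suffices to treat finite $J_0$, which we do by induction. Suppose $m\in N^H$ has nonzero image in $N_{J_0}$, and the prime of $j\notin J_0$ is not $p$. This image is an $H_j$-fixed element of the smooth $G_j$-module $N_{J_0}$. By Claim \ref{c:cross} it remains nonzero in $N_{J_0\cup\{j\}}$. This proves \eqref{e:inj}.

For $p\in\Pi$, apply \eqref{e:inj} with $J_0=J$, and extend the given functional to $N_J$.

For $p=0$ it suffices to show that each $G$-orbit meets $N^H$ at most once. Suppose $m,m'\in N^H$ and $gm=m'$. Let $J_0$ be the finite support of $g$, and choose a prime $p'$ which is not the prime of any $j\in J_0$. Apply \eqref{e:inj} to $m-m'$ in the $\F_{p'}$-vector space with basis $N$. It gives $m=m'$.
\end{proof}

\step{4. Approximations.}
Let $X=\{(j,s):j\in J,\ s\in S_j\}$ and $X_*=\{(j,s_j):j\in J\}$. For $\delta\leq2^\lambda$ let $Y_\delta=\delta\times\lambda$, taken disjoint from $X$. Define
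\[ \ba_\delta=\fc(X_*\cup Y_\delta),\qquad
\fa_\delta=\bigcup\{\fc(X_*\cup F\cup Y_\delta):F\subseteq X\text{ finite}\}. \]
List $\gee$ without repetition as $\langle z_x:x\in X_*\cup Y_{2^\lambda}\rangle$. By Claim \ref{c:lift}(2), this identifies $\mcp(I)/\de$ with $\ba:=\ba_{2^\lambda}$.

Let $G$ act on $X$ by $g(j,s)=(j,g_js)$, and trivially on $Y_{2^\lambda}$. This induces an action on $\fc(X\cup Y_{2^\lambda})$ and on names. The subgroup $H$ fixes $\ba$ pointwise. Each $g\in G$ moves only finitely many points of $X_*$, so $\fa_\delta$ is invariant. The action on $\fa_\delta$ is smooth. In fact an open subgroup of $G_j$ fixes $\fc(X_*\cup F\cup Y_\delta)$ pointwise, because $X_*\cup F$ has only finitely many points of the form $(j,s)$.

An \emph{approximation at $\delta$} is a $G$-invariant ultrafilter on $\fa_\delta$.

\step{5. The first approximation.}
For each prime $q\notin\Pi$ fix a surjection $\theta_q:\mu\to\V_q$. For $j$ with prime $q$ and $s\in S_j$, let $\dot v_{j,s}$ name $\theta_q(\dot z_{(j,s)})$. Consider the following elements of $\fa_0$:
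\begin{enumerate}
\item[(a)] $\bv{\dot v_{j,s}+\dot v_{j,s'}=\dot v_{j,s+s'}}$, whenever $s,s',s+s'\in S_j$;
\item[(b)] $\bv{\dot v_{j_1,s^1},\dots,\dot v_{j_n,s^n}\text{ are linearly independent}}$, whenever $j_1,\dots,j_n$ are distinct and have the same prime, and $s^i\in S_{j_i}$.
\end{enumerate}
This family is invariant. It has the finite intersection property, for the following reason. For each $q$, a finite subfamily mentions finitely many $j$ with prime $q$, and only vectors $s$ from some finite subspace $A\subseteq\V_q$. Embed linearly in $\V_q$ a direct sum of copies of $A$, one for each such $j$. Some condition forces each relevant $\dot v_{j,s}$ to be the image of the $j$th copy of $s$, and this condition lies below the subfamily.

By Claim \ref{c:group}(1), fix an approximation $\uu_0$ at $0$ containing (a) and (b).

\step{6. The inductive step.}
For $p\in\Pi\cup\{0\}$, let $W_p$ be the free $p$-space on $\lambda$ generators, so that $W_0=\lambda$. A \emph{problem} is a triple $(p,\dot r,\eta)$, where $p\in\Pi\cup\{0\}$, $\eta:W_p\to\F_p$ is a morphism, and $\dot r$ is a $\ba$-name for a morphism $W_p\to W_p$. We identify $\dot r$ with the family of values $\bv{\dot r(w)=w'}$.

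The problem is \emph{active} for an approximation $\uu_\delta$ at $\delta$ if these values lie in $\ba_\delta$ and, for all $w,w'\in W_p$,
\[ \bv{\dot r(w)=\dot r(w')}\in\uu_\delta\implies\eta(w)=\eta(w'). \]
An approximation \emph{solves} the problem if, for some $\ba$-name $\dot c$ for a morphism $W_p\to\F_p$, it contains $\bv{\dot c(\dot r(w))=\eta(w)}$ for every $w\in W_p$.

\begin{claim} \label{c:step}
Let $\delta<2^\lambda$. A problem which is active for $\uu_\delta$ is solved by some approximation $\uu_{\delta+1}\supseteq\uu_\delta$ at $\delta+1$.
\end{claim}

\begin{proof}
Consider all names $\dot w$ for elements of $W_p$ over the algebras $\fc(X_*\cup F\cup Y_\delta)$, $F$ finite. Let $N$ be their quotient by the relation $\bv{\dot w=\dot w'}\in\uu_\delta$. This is a $p$-space. The group $G$ acts on it because $\uu_\delta$ is invariant, and the action is smooth by Step 4.

The map sending $w$ to the class of $\dot r(w)$ is a morphism $W_p\to N^H$. Since the problem is active, $\eta$ factors through its image. So Claim \ref{c:group}(2) gives a $G$-invariant morphism $\hat\eta:N\to\F_p$ with $\hat\eta(\dot r(w))=\eta(w)$ for all $w$.

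Fix a surjection $\theta:\mu\to\F_p$. Let $\dot c$ name the morphism $W_p\to\F_p$ which sends the $\alpha$th generator to $\theta(\dot z_{(\delta,\alpha)})$. This name is fixed by $G$. Hence
\[ \uu_\delta\ \cup\ \{\bv{\dot c(\dot w)=\hat\eta(\dot w)}:\dot w\text{ as above}\} \]
is an invariant subset of $\fa_{\delta+1}$; here $\hat\eta(\dot w)\in\F_p$ is the value of $\hat\eta$ at the class of $\dot w$. By Claim \ref{c:group}(1), it remains to check the finite intersection property.

Let $\mathbf a\in\uu_\delta$ and $\dot w_1,\dots,\dot w_n$ be given, all over one algebra $\fc(X_*\cup F\cup Y_\delta)$. There are finitely many possible equations among the $\dot w_i$: those of the form $\sum a_i\dot w_i=0$ if $p>0$, or $\dot w_i=\dot w_{i'}$ if $p=0$. Shrinking $\mathbf a$ within $\uu_\delta$, we may assume that it forces the failure of each equation which fails in $N$. Choose a condition $h\leq\mathbf a$, with domain in $X_*\cup F\cup Y_\delta$, which decides the values $\dot w_i=w_i$. Every equation true of the $w_i$ is then true in $N$. So $w_i\mapsto\hat\eta(\dot w_i)$ extends to a morphism $c:W_p\to\F_p$. The $w_i$ involve only finitely many generators, and no coordinate $(\delta,\alpha)$ is in the domain of $h$. Therefore some extension of $h$ forces $\dot c(w_i)=c(w_i)$ for all $i$, as required.
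\end{proof}

In the next two steps, $\uu_*$ is an approximation at $2^\lambda$, and $\uu=\{A\subseteq I:A/\de\in\uu_*\}$. This is an ultrafilter extending $\de$.

\step{7. Realizing types.}

\begin{claim} \label{c:yes}
If $\uu_*$ solves every problem which is active for it, then $\uu$ has $\EP_p$ for all $p\in\Pi\cup\{0\}$.
\end{claim}

\begin{proof}
Let $W\subseteq\prod V_t/\uu$ be a nonempty subspace of size $\leq\lambda$, and let $\eta_0:W\to\F_p$ be a morphism. Choose morphisms $\varphi_t:W_p\to V_t$ such that the induced map $\varphi:W_p\to\prod V_t/\uu$ has image $W$. Put $\eta=\eta_0\circ\varphi$.

The values $\{t:\varphi_t(w)=\varphi_t(w')\}/\de$ define a $\ba$-name for a congruence on $W_p$, since each instance of the congruence axioms is a finite Boolean relation among them. Every quotient of $W_p$ embeds in $W_p$, also in a generic extension. So there is a name $\dot r$ for a morphism $W_p\to W_p$ with
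\[ \bv{\dot r(w)=\dot r(w')}=\{t:\varphi_t(w)=\varphi_t(w')\}/\de\quad\text{for all }w,w'. \]
The problem $(p,\dot r,\eta)$ is active for $\uu_*$. Let $\dot c$ solve it, and let $\mathbf b_w=\bv{\dot c(\dot r(w))=\eta(w)}\in\ba\cap\uu_*$.

For finite $u\subseteq W_p$, let $\langle u\rangle$ be the finite subspace it generates. Let $A_u$ be the set of $t$ such that $\varphi_t(w)\neq\varphi_t(w')$ whenever $w,w'\in\langle u\rangle$ and $\eta(w)\neq\eta(w')$. The element $\bigwedge_{w\in u}\mathbf b_w$ forces $\dot c\circ\dot r=\eta$ on $\langle u\rangle$, so it lies below $A_u/\de$. Take representatives $B_w\in\uu$ as in Claim \ref{c:lift}(1). For each $t$, the restriction of $\eta$ to the subspace generated by $\{w:t\in B_w\}$ now factors through $\varphi_t$. Thus there is a morphism $f_t:V_t\to\F_p$ with $f_t(\varphi_t(w))=\eta(w)$ whenever $t\in B_w$. The ultraproduct of the $f_t$ extends $\eta_0$.
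\end{proof}

\step{8. Omitting a type.}

\begin{claim} \label{c:no}
If $\uu_*\supseteq\uu_0$, then $\uu$ fails $\EP_q$ for every prime $q\notin\Pi$.
\end{claim}

\begin{proof}
For $j$ with prime $q$, let $v_j\in\st\V_q$ be represented by $v_{j,t}=\theta_q(z_{(j,s_j)}(t))$. These $\mu^+\leq\lambda$ vectors are linearly independent by Step 5(b). If $\EP_q$ holds, there are linear functionals $f_t$ on $\V_q$ whose ultraproduct takes the value $1$ at every $v_j$.

Define a $\ba$-name $\dot f$ for a linear functional on $\V_q$ by
\[ \bv{\dot f(e)=a}=\{t:f_t(e)=a\}/\de\qquad(e\in\V_q,\ a\in\F_q). \]
These countably many values depend on at most $\mu$ coordinates. So for some $j$ with prime $q$ they do not depend on $(j,s_j)$, and then $G_j$ fixes $\dot f$. We have
\[ \bv{\dot f(\dot v_{j,s_j})=1}=\{t:f_t(v_{j,t})=1\}/\de\in\uu_*, \]
since the two sides of the equality agree below each member of the maximal antichain $\{\bv{\dot z_{(j,s_j)}=\epsilon}:\epsilon<\mu\}$. By invariance, $\bv{\dot f(\dot v_{j,s})=1}\in\uu_*$ for every $s\in S_j$.

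Let $s,s'$ be a basis inducing the order on a plane in $\V_q$. Then $s,s',s+s'\in S_j$. By Step 5(a), some member of $\uu_*$ forces $1+1=1$ in $\F_q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $|\ba|=2^\lambda$, there are $2^\lambda$ problems. List them in order type $2^\lambda$ so that each occurs cofinally often. Starting from $\uu_0$, choose increasing approximations $\uu_\delta$ for $\delta\leq2^\lambda$. If the $\delta$th problem is active for $\uu_\delta$, obtain $\uu_{\delta+1}$ from Claim \ref{c:step}. At all other stages, limits included, extend the union of the earlier approximations by Claim \ref{c:group}(1).

Let $\uu_*=\uu_{2^\lambda}$. A problem depends on at most $\lambda$ coordinates, and $\operatorname{cf}(2^\lambda)>\lambda$. So a problem active for $\uu_*$ is active for $\uu_\delta$ for all large $\delta<2^\lambda$, and has been solved. Claims \ref{c:yes} and \ref{c:no} finish the proof.
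\end{proof}

\section{Pseudofinite fields and generic automorphisms} \label{s:fields}

\begin{theorem} \label{t:fields}
Let $p$ be $0$ or a prime. The theory of any pseudofinite field of characteristic $p$, and any completion of ACFA of characteristic $p$, is Keisler-equivalent to $T_p$.
\end{theorem}

We use the following model theory. A difference field here is a field with an automorphism.

\begin{fact} \label{f:acfa} \
\begin{enumerate}
\item \emph{(\cite[\S 1]{CH})} ACFA is the model companion of the theory of difference fields. Its models are algebraically closed, and their fixed fields are pseudofinite. Two models with a common algebraically closed difference subfield are elementarily equivalent over it.
\item \emph{(\cite{ax})} Two pseudofinite fields are elementarily equivalent if the relative algebraic closures of their prime fields are isomorphic.
\item \emph{(\cite{duret})} Pseudofinite fields have the independence property.
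\end{enumerate}
\end{fact}

In Steps 1--6 below, $\uu$ is an arbitrary regular ultrafilter on $I$ with $\EP_p$, and hence with $\EP_0$. Steps 1--3 give a criterion for a map to a profinite group to be onto. Steps 4--6 apply it to Galois groups.

\step{1. Dense maps.}
Let $\Gamma=\prod\Gamma_t/\uu$, where the $\Gamma_t$ are finite groups. Let $\Delta$ be a profinite group with at most $\lambda$ open subgroups. Call a homomorphism $\pi:\Gamma\to\Delta$ a \emph{dense map} if, for every open normal subgroup $N$, the induced map $\Gamma\to\Delta/N$ is internal and onto. That map then comes from surjective homomorphisms $\Gamma_t\to\Delta/N$, for almost all $t$.

\begin{claim} \label{c:limit}
Let $\pi$ be a dense map, and let $K_0\supseteq K_1\supseteq\cdots$ be closed normal subgroups of $\Delta$ with intersection $K$. If $\pi(\Gamma)K_n=\Delta$ for all $n$, then $\pi(\Gamma)K=\Delta$.
\end{claim}

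\begin{proof}
Given $y\in\Delta$, choose $a_n\in\Gamma$ with $\pi(a_n)\in yK_n$. Choosing representatives extends this to an internal sequence indexed by $\st\N$. Let $N\supseteq K$ be open and normal. By compactness $N\supseteq K_{n_N}$ for some $n_N$. So the internal set $\{n:\pi(a_n)\in yN\}$ contains all standard $n\geq n_N$, and hence contains an interval $[n_N,m_N]$ with $m_N$ nonstandard. By Claim \ref{c:ep}(4), choose a nonstandard $m$ with $m\leq m_N$ for all $N$. Then $\pi(a_m)\in\bigcap_NyN=yK$.
\end{proof}

\step{2. Groups of prime power order.}
Let $\pi$ be a dense map, and suppose the $\Gamma_t$ are $\ell$-groups for a prime $\ell$. Then $\Delta$ is pro-$\ell$. Let $W$ be the space of continuous homomorphisms $\Delta\to\F_\ell$. It has size $\leq\lambda$, and composition with $\pi$ embeds it in $V=\prod\Hom(\Gamma_t,\F_\ell)/\uu$.

\begin{claim} \label{c:ell}
Suppose that for every $j\geq1$, every $j$-linear form on $W$ extends to an internal $j$-linear form on $V$. Then $\pi$ is onto.
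\end{claim}

\begin{proof}
For a finite $\ell$-group or pro-$\ell$ group $Q$, let $\gamma_jQ$ be the lower central series. Put $Q_{j,m}=(\gamma_jQ)^{\ell^m}\gamma_{j+1}Q$, taking closed subgroups throughout. These subgroups are respected by surjections. We have $Q_{1,0}=Q$, $\bigcap_mQ_{j,m}=Q_{j+1,0}$ and $\bigcap_jQ_{j,0}=1$. By induction and Claim \ref{c:limit}, it suffices to show that $\Delta_{j,m}\subseteq\pi(\Gamma)\Delta_{j,m+1}$ for all $j,m$.

Let $Q$ be finite. Commutators of length $j$ are multilinear modulo $\gamma_{j+1}Q$. So the rule $a_1\otimes\dots\otimes a_j\mapsto[a_1,\dots,a_j]^{\ell^m}$ defines a surjection
\[ \psi_Q:(Q/Q_{1,1})^{\otimes j}\to Q_{j,m}/Q_{j,m+1}, \]
natural in $Q$. Its domain is the space of $j$-linear forms on $\Hom(Q,\F_\ell)$. In these terms, passing to a quotient of $Q$ restricts the form.

Let $y\in\Delta_{j,m}$. For each finite continuous quotient $Q$ of $\Delta$, the forms which $\psi_Q$ sends to the class of $y$ make up a nonempty finite set. By compactness we can choose such forms coherently, and their union is a $j$-linear form on $W$. Extend it to an internal form, represented by $(\omega_t)$. Choose $a_t\in(\Gamma_t)_{j,m}$ in the class $\psi_{\Gamma_t}(\omega_t)$. By naturality, $\pi(a)$ and $y$ have the same class in $Q_{j,m}/Q_{j,m+1}$ for each $Q$. Hence $y\in\pi(a)\Delta_{j,m+1}$.
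\end{proof}

\step{3. Assembling Sylow subgroups.}

\begin{claim} \label{c:sylow}
Let $\pi$ be a dense map. If for each prime $\ell$ its image contains a Sylow pro-$\ell$ subgroup $\Delta_\ell$ of $\Delta$, then $\pi$ is onto.
\end{claim}

\begin{proof}
List the finite simple groups, including the abelian ones, as $\langle Q_n:n<\omega\rangle$, each occurring infinitely often. Let $K_0=\Delta$, and let $K_{n+1}$ consist of the elements of $K_n$ killed by all continuous surjections $K_n\to Q_n$. These are closed normal subgroups of $\Delta$. In a finite quotient of $\Delta$, the image of $K_{n+1}$ is strictly smaller than that of $K_n$ whenever the latter maps onto $Q_n$. Hence $\bigcap_nK_n=1$. By Claim \ref{c:limit}, it suffices to show $K_n\subseteq\pi(\Gamma)K_{n+1}$.

The group $K_n/K_{n+1}$ is a Cartesian power of $Q_n$; see \cite[\S 8.2]{RZ}. The group $\Delta_\ell\cap K_n$ is Sylow in $K_n$, so its image $P_\ell$ in this power is Sylow. Thus $P_\ell$ is the product of its projections to the factors, and these are Sylow in $Q_n$. Let $\ell_1,\dots,\ell_r$ be the primes dividing $|Q_n|$. Any choice of one Sylow subgroup for each $\ell_i$ generates $Q_n$, by words of length at most $|Q_n|$. Working in each factor, we see that every element of $K_n/K_{n+1}$ is a product of $|Q_n|$ elements of the set $P_{\ell_1}\cdots P_{\ell_r}$. So it lifts to $\pi(\Gamma)$.
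\end{proof}

\step{4. Bounded supports away from the characteristic.}
This step involves no ultraproducts. We write $\F_\ell^{(Z)}$ for the vector space with basis $Z$.

\begin{claim} \label{c:support}
Let $C$ be an algebraically closed field, and let $\ell$ be a prime other than its characteristic. Let $\Lambda/C(X)$ be a finite Galois extension with group $Q$, and let $P$ be a Sylow $\ell$-subgroup of $Q$. Then there are a set $Z$ and a linear injection $\iota:\Hom(P,\F_\ell)\to\F_\ell^{(Z)}$ with the following property.

Suppose $N$ is normal in $Q$, both $[Q:N]$ and the genus of $\Lambda^N$ are at most $d$, and $\chi$ vanishes on $P\cap N$. Then the support of $\iota(\chi)$ has size at most $2^d(4d^2+2d)$.
\end{claim}

\begin{proof}
For an intermediate field $E$, let $\kk(E)=E^\times/E^{\times\ell}$, written additively. Put $L=\Lambda^P$. After fixing a primitive $\ell$th root of unity, Kummer theory embeds $\Hom(P,\F_\ell)$ in $\kk(L)$. We define $\iota$ on all of $\kk(L)$.

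Let $\mathcal E=\{\Lambda^{PN}:N\text{ normal in }Q\}$. For $E\in\mathcal E$, the degree $[L:E]$ is prime to $\ell$. So $\kk(E)$ embeds in $\kk(L)$, and the normalized norm $e_E=[L:E]^{-1}\Nm_{L/E}$ is a projection of $\kk(L)$ onto $\kk(E)$.

Let $E=\Lambda^{PN}$ and $E'=\Lambda^{PN'}$. The set $PN\cdot PN'=PNN'$ is a group. Hence $E''=E\cap E'$ is in $\mathcal E$, and $E,E'$ are linearly disjoint over $E''$. So for $f\in\kk(E')$,
\[ e_Ef=[EE':E]^{-1}\Nm_{EE'/E}f=[E':E'']^{-1}\Nm_{E'/E''}f. \]
By transitivity of norms, $e_Ee_{E'}=e_{E\cap E'}$. In particular the projections commute. On a nonzero joint eigenspace, the set of $E$ for which $e_E$ acts as $1$ contains $L$, and is closed upwards and under intersections. It is therefore determined by its least element. Indexing eigenspaces by this element gives
\[ \kk(L)=\bigoplus_{E\in\mathcal E}\kk_E,\qquad \kk(E)=\bigoplus_{E'\in\mathcal E,\ E'\subseteq E}\kk_{E'}. \]
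The projections $f\mapsto f_E\in\kk_E$ are polynomials in the operators $e_{E'}$.

For $E\in\mathcal E$ of genus $g$, the divisor map $\kk(E)\to\operatorname{Div}(E)/\ell$ has kernel isomorphic to $\operatorname{Pic}(E)[\ell]\cong\F_\ell^{2g}$. A choice of linear retraction onto the kernel gives an injection
\[ \iota_E:\kk(E)\to\operatorname{Div}(E)/\ell\ \oplus\ \F_\ell^{2g}. \]
The target has a basis consisting of the places of $E/C$ and $2g$ further vectors. Let $Z$ be the disjoint union of these bases, and put $\iota(f)=(\iota_E(f_E))_{E\in\mathcal E}$.

Now let $N,d,\chi$ be as in the statement, and put $E=\Lambda^{PN}$. The character $\chi$ extends to a character of $PN$ which is trivial on $N$. So its Kummer class $f$ lies in $\kk(E)$, and is represented by an element of $E$ with an $\ell$th root in $\Lambda^N$. Let $B$ be the set of branch points of $\Lambda^N/C(X)$. By Riemann--Hurwitz, $|B|\leq4d$. The valuations of $f$ at places not above $B$ vanish modulo $\ell$. Field inclusions and norms preserve this property. So it holds of each component $f_{E'}=e_{E'}f_{E'}$, viewed as an element of $\kk(E')$.

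The component $f_{E'}$ is zero unless $E'\subseteq E$, and there are at most $2^d$ such $E'$. Each has genus at most $d$, and has at most $4d^2$ places above $B$. The bound follows.
\end{proof}

\step{5. Extending automorphisms in one variable.}
Let $C$ be algebraically closed of characteristic $p$, and let $k\subseteq\st C$ be an algebraically closed subfield of size $\leq\lambda$. By \L o\'s's theorem, an indeterminate $X$ over $C$ remains transcendental over $\st C$. We take $k(X)^{\alg}$ inside $\st(C(X)^{\alg})$.

\begin{claim} \label{c:one}
Every automorphism of $k(X)^{\alg}$ over $k(X)$ is the restriction of an element of $\st\Aut(C(X)^{\alg}/C(X))$.
\end{claim}

\begin{proof}
It suffices to get agreement on the separable closure $\Sigma$ of $k(X)$. By \L o\'s's theorem and Observation \ref{o:reg}(1), there are finite Galois extensions $\Lambda_t/C(X)$ with $\Sigma\subseteq\prod\Lambda_t/\uu$. Let $\Gamma_t=\Gal(\Lambda_t/C(X))$ and $\Delta=\Gal(\Sigma/k(X))$. We must show that the restriction map $\pi:\Gamma\to\Delta$ is onto.

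First, $\pi$ is a dense map. Let $N$ be an open normal subgroup of $\Delta$, with fixed field $k(X,a)$. Let $F\in k[X,Y]$ be irreducible with $F(X,a)=0$. Since $k$ is algebraically closed, $F$ stays irreducible over $\st C$. So $F_t$ is irreducible over $C$ for almost all $t$, and then $\Gamma_t$ is transitive on the roots of $F_t(X,Y)$. Hence $\Gamma\to\Delta/N$ is onto. It is internal because it is determined by the image of $a$. Note also that for almost all $t$, the kernel $N_t$ of $\Gamma_t\to\Delta/N$ has fixed field $C(X,a_t)$, the function field of the plane curve $F_t=0$. Thus
\begin{equation} \label{e:bounded}
\text{$[\Gamma_t:N_t]$ and the genus of $\Lambda_t^{N_t}$ are bounded in terms of $\deg F$.}
\end{equation}

Fix a prime $\ell$. Choose Sylow $\ell$-subgroups $P_t\leq\Gamma_t$, let $P=\prod P_t/\uu$, and let $\Delta_\ell$ be the closure of $\pi(P)$. The image of $P$ in each $\Delta/N$ is Sylow. So $\Delta_\ell$ is a Sylow pro-$\ell$ subgroup of $\Delta$, and $P\to\Delta_\ell$ is a dense map. By Claim \ref{c:sylow}, it suffices to verify the hypothesis of Claim \ref{c:ell} for this map. Let $V_t=\Hom(P_t,\F_\ell)$, let $W\subseteq\prod V_t/\uu$ be as in Step 2, and let a $j$-linear form on $W$ be given.

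Suppose $\ell=p$. The natural map $W^{\otimes j}\to\prod V_t^{\otimes j}/\uu$ is injective, since finitely many independent vectors are independent at almost all $t$. So $\EP_p$ gives the required extension.

Suppose $\ell\neq p$. Take $\iota_t$ and $Z_t$ from Claim \ref{c:support}, with ultraproducts $\iota$ and $Z$. Each $\chi\in W$ vanishes on $\Delta_\ell\cap N$ for some open normal $N$, so $\chi_t$ vanishes on $P_t\cap N_t$ for almost all $t$. By \eqref{e:bounded}, the supports of the $\iota_t(\chi_t)$ have bounded size on a set in $\uu$. That is, $\iota(\chi)$ is a finite linear combination of elements of $Z$. Hence $\iota$ embeds $W$ in the span of a set $Z'\subseteq Z$ of size $\leq\lambda$. Extend the given form to this span. By $\EP_0$, its restriction to $(Z')^j$ extends to an internal function $Z^j\to\F_\ell$. This function determines an internal $j$-linear form on $\prod\F_\ell^{(Z_t)}/\uu$. Its pullback along $\iota$ is the required extension.
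\end{proof}

\step{6. Extending difference fields.}
Keep $C$ and $k$ as in Step 5. Let $\sigma$ be an automorphism of $C$ with $\st\sigma(k)=k$.

\begin{claim} \label{c:many}
Let $(B,\tau)\supseteq(k,\st\sigma)$ be an algebraically closed difference field of transcendence degree $d\leq\omega$ over $k$. Then $(B,\tau)$ embeds over $k$ in a $\uu$-ultraproduct of difference field extensions of $(C,\sigma)$.
\end{claim}

\begin{proof}
Let $\bar X=(X_i)_{i<d}$ be indeterminates and $\Omega=C(\bar X)^{\alg}$. Identify the field $B$, over $k$, with $k(\bar X)^{\alg}\subseteq\st\Omega$. For finite $n\leq d$, put $C_n=C(X_i:i<n)^{\alg}$ and $k_n=k(X_i:i<n)^{\alg}\subseteq\st C_n$. We need an internal automorphism of $\st\Omega$ extending both $\st\sigma$ and $\tau$.

We first find an internal automorphism $\tau_0\supseteq\st\sigma$ with $\tau_0(X_i)=\tau(X_i)$ for all $i$. Fix a finite $m\leq d$. The elements $\tau(X_i)$, $i<m$, extend to a transcendence basis $\bar y$ of some $k_n$ over $k$. Each $X_i$ with $i<n$ is algebraic over $k(\bar y)$. By \L o\'s's theorem, $\bar y_t$ is then a transcendence basis of $C_n$ over $C$ for almost all $t$. For such $t$, $\sigma$ extends to an automorphism of $\Omega$ sending $(X_i)_{i<n}$ to $\bar y_t$. So the internal set of automorphisms extending $\st\sigma$ and meeting the first $m$ requirements is nonempty. These sets decrease with $m$, and we take $\tau_0$ in their intersection.

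Now $\tau_0$ agrees with $\tau$ on $k(\bar X)$. So $\tau_0(B)=B$, and $\rho=\tau_0^{-1}\tau$ is an automorphism of $B$ over $k(\bar X)$. Let $A=\Aut(\Omega/C(\bar X))$. It remains to extend $\rho$ to an element of $\st A$.

Both $\rho$ and the elements of $\st A$ preserve each $k_n$. We choose $\rho_n\in\st A$ agreeing with $\rho$ on $k_n$, starting from $\rho_0=1$. Given $\rho_n$, the map $\rho_n^{-1}\rho$ restricts to an automorphism of $k_{n+1}$ over $k_n(X_n)$. By Claim \ref{c:one}, applied to $C_n$ and $k_n$, this restriction extends to an element of $\st\Aut(C_{n+1}/C_n(X_n))$. Extend that, coordinate by coordinate, to some $\nu\in\st A$, and put $\rho_{n+1}=\rho_n\nu$. Then $\rho_{n+1}$ agrees with $\rho$ on $k_{n+1}$, and with $\rho_n$ on $\st C_n$.

If $d$ is finite, take $\rho_d$. Otherwise the sets $\{\rho'\in\st A:\rho'=\rho_n\text{ on }\st C_n\}$ are internal, nonempty and decreasing. Any element of their intersection extends $\rho$.
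\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fields}]
Let $M=(C,\sigma)$ be a model of ACFA of characteristic $p$, with fixed field $F$. We show that
\[ T_p\ \tlf\ \operatorname{Th}(F)\ \tlf\ \operatorname{Th}(M)\ \tlf\ T_p. \]

For $p=0$, the first inequality holds because $F$ is unstable. For $p>0$, let $\wp(x)=x^p-x$. Since the absolute Galois group of $F$ is $\hat{\mathbb Z}$, Artin--Schreier theory shows that $F/\wp(F)$ has order $p$. So $(x,y)\mapsto xy+\wp(F)$ is a nondegenerate $\F_p$-bilinear form on $F$, definable with a parameter, and Claim \ref{c:ep} applies. The second inequality holds because $F$ is definable in $M$.

For the third, suppose $\uu$ saturates $T_p$, so that it has $\EP_p$. Let $k\preceq\st M$ have size $\leq\lambda$, and let $r$ be a complete $1$-type over $k$. Realize $r$ by an element $b$ of an elementary extension $(C',\tau)$ of $k$. Let $B$ be the algebraic closure of $k(\tau^ib:i\in\mathbb Z)$ in $C'$. By Claim \ref{c:many}, $(B,\tau)$ embeds over $k$ in $\prod M_t/\uu$ for some difference fields $M_t\supseteq M$. Enlarging them, we may assume $M_t\models\text{ACFA}$, so that $M\preceq M_t$. By Fact \ref{f:acfa}(1), the image of $b$ realizes $r$ in $\prod M_t/\uu$. By Observation \ref{o:reg}(2), $r$ is realized in $\st M$.

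Finally, every pseudofinite field $F'$ is elementarily equivalent to such a fixed field. Indeed, let $\sigma'$ topologically generate its absolute Galois group, and embed $((F')^{\alg},\sigma')$ in a model of ACFA. The fixed field $F$ of that model satisfies $F\cap(F')^{\alg}=F'$, so $F\equiv F'$ by Fact \ref{f:acfa}(2).
\end{proof}

\section*{Appendix}

We reduce the case $\mu=\lambda$ of Theorem \ref{t:main} to the case $\mu=\aleph_0$. The argument is Kunen's \cite{kunen}, in the form used in \cite{MS-div}. Given a $(\lambda,\lambda)$-triple $(I,\de,\gee)$, we find a $(\lambda,\aleph_0)$-triple $(I,\de',\gee')$ with $\de'\supseteq\de$.

Split $\gee$ into two parts of size $2^\lambda$. Call the first $\mathcal F_0$, and obtain $\gee'$ by composing the members of the second with a surjection $\lambda\to\omega$. For $\delta<2^\lambda$ we build increasing filters $\de_\delta\supseteq\de$ and decreasing families $\mathcal F_\delta$, keeping $\mathcal F_\delta\cup\gee'$ independent modulo $\de_\delta$. At limits we take unions of the filters and intersections of the families. Each successor step discards finitely many functions and handles one task. There are $2^\lambda$ tasks, of two kinds, and each is listed cofinally often.

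The first kind is a set $A\subseteq I$. Enlarge $\de_\delta$ to be maximal for independence. If $A$ is now nonempty modulo the filter, then modulo the filter it contains some $A_h\cap A_{h'}$, with $h$ a condition on $\mathcal F_\delta$ and $h'$ a condition on $\gee'$. Add $A_h$ to the filter and discard the domain of $h$.

The second kind is a sequence $\langle A_u:u\in\lao\rangle$ which decreases as $u$ grows. If all $A_u$ are in $\de_\delta$, discard one $z\in\mathcal F_\delta$, and regard it as a map onto $\lao$. Add the sets $A'_u=\{t:u\subseteq z(t),\ t\in A_{z(t)}\}$. They satisfy $A'_u\subseteq A_u$ and $A'_u\cap A'_v=A'_{u\cup v}$. Independence is preserved because $A'_u\supseteq A_u\cap z^{-1}(\{u\})$.

Let $\de'=\bigcup_\delta\de_\delta$. It is regular because it contains $\de$. It is good because $\operatorname{cf}(2^\lambda)>\lambda$ and every sequence in $\de'$ has a decreasing refinement. Modulo $\de'$, the family $\gee'$ is independent and every nonempty set contains some $A_{h'}$ with $h'$ a condition on $\gee'$. So $\de'$ is maximal, as required.

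\begin{thebibliography}{99}

\bibitem{ax} J. Ax, \emph{The elementary theory of finite fields}, Ann. of Math. 88 (1968), 239--271.

\bibitem{CH} Z. Chatzidakis and E. Hrushovski, \emph{Model theory of difference fields}, Trans. Amer. Math. Soc. 351 (1999), 2997--3071.

\bibitem{duret} J.-L. Duret, \emph{Les corps faiblement alg\'ebriquement clos non s\'eparablement clos ont la propri\'et\'e d'ind\'ependance}, in: Model Theory of Algebra and Arithmetic, Lecture Notes in Math. 834, Springer, 1980, 136--162.

\bibitem{GLR} R. L. Graham, K. Leeb and B. L. Rothschild, \emph{Ramsey's theorem for a class of categories}, Adv. Math. 8 (1972), 417--433.

\bibitem{KPT} A. S. Kechris, V. G. Pestov and S. Todor\v{c}evi\'c, \emph{Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. 15 (2005), 106--189.

\bibitem{keisler} H. J. Keisler, \emph{Ultraproducts which are not saturated}, J. Symbolic Logic 32 (1967), 23--46.

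\bibitem{kunen} K. Kunen, \emph{Ultrafilters and independent sets}, Trans. Amer. Math. Soc. 172 (1972), 299--306.

\bibitem{mm} M. Malliaris, \emph{Hypergraph sequences as a tool for saturation of ultrapowers}, J. Symbolic Logic 77 (2012), 195--223.

\bibitem{MS-div} M. Malliaris and S. Shelah, \emph{A dividing line within simple unstable theories}, Adv. Math. 249 (2013), 250--288.

\bibitem{MS-rg} M. Malliaris and S. Shelah, \emph{Saturating the random graph with an independent family of small range}, arXiv:1208.5585.

\bibitem{MS-inf} M. Malliaris and S. Shelah, \emph{Keisler's order has infinitely many classes}, arXiv:1503.08341.

\bibitem{MS-int} M. Malliaris and S. Shelah, \emph{A new look at interpretability and saturation}, arXiv:1709.04899.

\bibitem{MS-new} M. Malliaris and S. Shelah, \emph{An example of a new simple theory}, arXiv:1804.03254.

\bibitem{MS-cont} M. Malliaris and S. Shelah, \emph{Keisler's order is not simple (and simple theories may not be either)}, arXiv:1906.10241.

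\bibitem{MS-ba} M. Malliaris and S. Shelah, \emph{Some simple theories from a Boolean algebra point of view}, arXiv:2108.05314.

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, second edition, Springer, 2010.

\bibitem{thomas} S. Thomas, \emph{Groups acting on infinite dimensional projective spaces}, J. London Math. Soc. (2) 34 (1986), 265--273.

\bibitem{U-bv} D. Ulrich, \emph{Keisler's order and full Boolean-valued models}, arXiv:1810.05335.

\bibitem{U-am} D. Ulrich, \emph{Amalgamation and Keisler's order}, arXiv:1811.09902.

\end{thebibliography}

\end{document}
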